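# Fermi-sphere sum rule and effective Fermi radius on the BCS side of the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how far pairing moves the minimum of the fermionic dispersion away from the Fermi momentum. For a small gap we derive a sum rule that holds to all orders in the interaction. It expresses the missing Fermi volume through the gap and the energy slope of the quasiparticle scattering amplitude. For contact interactions we evaluate this slope through third order in the scattering length. This gives the first three terms of the contraction of the Fermi sphere in closed form, including particle-hole fluctuations, vertex corrections and self-energy effects. Mean-field theory obtains the first term but misses part of the second.

## I. Introduction

Luttinger's theorem ties the Fermi momentum of a normal liquid to its density, $n=k_F^3/3\pi^2$. Pairing removes this constraint. In the BCS-BEC crossover [1] the energy of a fermionic excitation takes its minimal value $\Delta$ at a momentum $r_F$, which decreases from $k_F$ to zero as the attraction grows. Floerchinger, Scherer and Wetterich [2] followed this effective Fermi radius, together with the gap and the critical temperature, in a truncated functional renormalization group flow. For $r_F$ they left out particle-hole fluctuations.

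The gap is by now well understood on the BCS side. The result of Gor'kov and Melik-Barkhudarov [3] has been extended by one order in $k_Fa$ [4,5], and Ref. [5] also gives the leading correction linear in $\Delta/E_F$. Less is known about the Fermi radius. It has been computed numerically in $t$-matrix and Luttinger-Ward approximations [6–8]. Sensarma, Randeria and Trivedi [9] showed within mean-field theories that the Luttinger count fails in a superconductor. Related sum rules are discussed in Ref. [10] and, for quartet condensates, in Ref. [11]. We know of no controlled calculation of $k_F-r_F$ beyond mean-field theory.

Here we provide one. We first derive a sum rule for $r_F$, Eq. (3), which does not rely on an expansion in $k_Fa$. We then evaluate it for the dilute gas and find

$$
1-\frac{r_F}{k_F}=\frac{\Delta^2}{8E_F^2}\left[\frac{\pi}{2k_F|a|}+\frac52+2\ln2+1.2088\,k_F|a|+O(k_F^2a^2)\right].
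\tag{1}
$$

The method is many-body perturbation theory with standard Fermi-liquid power counting. It requires $\Delta\ll E_F$. We therefore improve on the Fermi-sphere result of Ref. [2] on the BCS side, but make no claim at unitarity and give no new value for $\Delta$ or $T_c$.

We consider the broad-resonance limit of the model in Ref. [2], at $T=0$ and for equal spin populations:

$$
S=\int d\tau\,d^3x\,\Big\{\psi^\dagger(\partial_\tau-\nabla^2-\mu)\psi+g_0\,\psi_1^*\psi_2^*\psi_2\psi_1\Big\}.
$$

Our units are $\hbar=2M=1$. The renormalized coupling is $g=8\pi a$ with $a<0$. The free density of states per spin is $N_0=k_F/4\pi^2$, and we write $\lambda=gN_0=2k_Fa/\pi$.

Section II derives the sum rule and Sect. III computes the amplitude that enters it. Section IV contains the results and independent checks. We conclude in Sect. V.

## II. Low-energy theory & sum rule

We begin with quantities defined by perturbation theory about the normal Fermi sea. Let $\xi_k$ be the real part of the quasiparticle energy, counted from the Fermi level. Let $Z_k$ be the residue, $v_k=d\xi_k/dk$ the velocity and $N(\xi)=k^2/(2\pi^2v_k)$ the density of states. Values on the Fermi surface carry a star.

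Let $\Gamma(k)=g+\dots$ be the on-shell vertex for the scattering $(\mathbf k,-\mathbf k)\to(\mathbf k',-\mathbf k')$ of opposite spins, averaged over the scattering angle. We remove its Cooper logarithm and define

$$
\Phi(\xi)=\mathrm{Re}\,\frac1{NZ^2\Gamma}+\ln 2|\xi|,\qquad
R=\lim_{\xi\to0}\frac{\Phi(\xi)-\Phi(-\xi)}{2\xi},\qquad
\eta=\frac{d\ln N}{d\xi}\Big|_{0}.
\tag{2}
$$

The slope $R$ is an in-medium effective range. The sum rule reads

$$
\boxed{\;n-\frac{r_F^3}{3\pi^2}=N_*\Delta^2\Big(R-\frac\eta2\Big)\;}
\tag{3}
$$

up to relative corrections that vanish as a positive power of $\Delta/E_F$.

To derive it, we choose a scale $\Delta\ll\Lambda\ll E_F$ and eliminate the modes with $|\xi|>\Lambda$ by a transformation that commutes with the particle number. The density is then obtained by counting quasiparticles. We use the standard power counting for the resulting theory [12]; an explicit construction of a quasiparticle Hamiltonian is given in Ref. [13].

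At leading order in $1/E_F$, only the Landau interaction and the pair interaction at zero total momentum survive. This theory is solved by the BCS state. It is symmetric under $\xi\to-\xi$, so the left side of Eq. (3) vanishes. At first order in $1/E_F$ there are four corrections.

(a) The density of states has a slope, $N(\xi)=N_*(1+\eta\xi)$.

(b) The $s$-wave pair interaction has a slope. Being symmetric in its arguments, it takes the form $Vw(\xi)w(\xi')$ with $w=1+\gamma\xi$ at this order.

(c) The Landau interaction with the redistributed quasiparticles, and three-body interactions with the condensate, shift the level by an amount of order $\Delta^2/E_F$. By isotropy this shift is a constant. We absorb it by counting $\xi$ from the momentum $k_*$ at which the shifted level crosses $\mu$. The value of $k_*$ will drop out.

(d) Collisions inside the shell give a self-energy with three internal lines.

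Correction (d) does not contribute to Eq. (3), for the following reason. At this order its vertices and phase-space Jacobian are evaluated on the Fermi surface, so the three internal energies are integrated independently [14]. The result does not depend on the external $\xi$. An integrated normal line is proportional to $\omega/\sqrt{\omega^2+\Delta^2}$, and an integrated anomalous line to $\Delta/\sqrt{\omega^2+\Delta^2}$. The normal self-energy contains an odd number of normal lines and is therefore odd in $\omega$. The anomalous self-energy is even. The propagator thus keeps the form

$$
G=-\frac{i\tilde\omega+\xi}{\tilde\omega^2+\xi^2+\tilde\Delta^2},
$$

with $\tilde\omega$ odd and $\tilde\Delta$ even in $\omega$. Its poles are even in $\xi$, and the occupation numbers obey $n(\xi)+n(-\xi)=1$. Collisions change the gap at relative order $\Delta/E_F$, which is the effect found in Ref. [5]. They move neither the minimum nor the density. By the same symmetry their contribution to $\Phi$ is even in $\xi$, so it cancels in $R$.

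Collective modes with $q\lesssim\Delta/v_*$ give a self-energy of order $(\Delta/v_*)^3/N_*\sim\Delta^3/E_F^2$ and are negligible. Terms in the density count that do not depend on $\Delta$ cancel by Luttinger's theorem.

It remains to solve the model defined by (a) and (b). Its gap equation and dispersion are

$$
-\frac1{N_*V}=\ell\equiv\ln\frac{2\Lambda}{\Delta},\qquad
E(\xi)=\sqrt{\xi^2+\Delta^2(1+2\gamma\xi)} .
\tag{4}
$$

The minimum lies at $\xi=-\gamma\Delta^2$, so that

$$
\frac{k_*^3-r_F^3}{3\pi^2}=2N_*\gamma\Delta^2 .
\tag{5}
$$

Counting quasiparticles to first order in $\eta$ and $\gamma$ gives

$$
n-\frac{k_*^3}{3\pi^2}=\int_{-\Lambda}^{\Lambda}d\xi\,N(\xi)\Big(\mathrm{sgn}\,\xi-\frac{\xi}{E}\Big)
=N_*\Delta^2\Big[\eta\big(\ell-\tfrac12\big)+2\gamma(\ell-1)\Big].
\tag{6}
$$

The sum of Eqs. (5) and (6) is $N_*\Delta^2[(\eta+2\gamma)\ell-\eta/2]$.

The same model yields the normal-state amplitude as a ladder sum. For $|\xi|\ll\Lambda$,

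$$
\mathrm{Re}\,\frac1{NZ^2\Gamma}
=\frac1{N(\xi)w(\xi)^2}\left[\frac1V+\mathcal P\!\!\int_{-\Lambda}^{\Lambda}\!d\xi'\,\frac{N(\xi')w(\xi')^2\,\mathrm{sgn}\,\xi'}{2(\xi'-\xi)}\right]
=\ln\frac{\Lambda}{|\xi|}-\ell\,[1-(\eta+2\gamma)\xi].
$$

Hence

$$
\Phi(0)=\ln\Delta,\qquad R=(\eta+2\gamma)\,\ell ,
\tag{7}
$$

and Eq. (3) follows. The cutoff and the scheme-dependent slope $\gamma$ have both disappeared. The neglected terms are powers of $\Lambda/E_F$ and $\Delta/\Lambda$ times logarithms, and one may take $\Lambda=\sqrt{\Delta E_F}$.

Since $N_*v_*=k_F^2/2\pi^2$, the sum rule can also be written as

$$
k_F-r_F=\frac{\Delta^2}{2v_*^2}\Big(\partial_k\Phi-\tfrac12\partial_k\ln N\Big)_{k=k_F}.
\tag{8}
$$

The derivatives are symmetric ones, taken at fixed $k_F$.

The idea behind Eq. (3) resembles Bethe's relation between the effective range and the norm of a shallow bound state [15]. A connection between particle-hole asymmetry and the frequency dependence of the pair propagator is also known near $T_c$ [16].

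## III. Cooper amplitude at third order

### A. Diagrams

Let $G$ now be the free propagator with the Fermi sea filled up to $k_F$. We count energies from the external energy $k^2$, and the constant Hartree shift drops out. With $\sum_Q=\int d\omega\,d^3q/(2\pi)^4$, define

$$
\chi(Q)=-\sum_PG(P)G(P+Q),\qquad \Pi(Q)=\sum_PG(P)G(Q-P),
$$

$$
K(Q)=\langle G(Q+\mathbf k)\rangle,\qquad \tilde\chi(P)=\langle\chi(P-\mathbf k)\rangle .
$$

Brackets average over the direction of $\mathbf k$, and $\Pi$ includes the usual vacuum subtraction. A bar denotes the angular average of a static bubble at $q=|\mathbf k-\mathbf k'|$. The Cooper bubble $\Pi_0=\Pi(0)$ has the real part

$$
\mathrm{Re}\,\Pi_0=\frac1{4\pi^2}\Big(k\ln\frac{k+k_F}{|k-k_F|}-2k_F\Big).
$$

The third-order diagrams are known [4,17]. They are the ladder, a Cooper bubble on either side of a particle-hole bubble, two particle-hole chains, and the vertex corrections to a particle-hole bubble. In this order,

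$$
\Gamma=g+g^2(\bar\chi-\Pi_0)+g^3\big(\Pi_0^2-2I+2\overline{\chi^2}+2Y\big),
$$

$$
I=\sum_PG(P)G(-P)\tilde\chi(P),\qquad Y=\sum_QK^2\,(\chi+\Pi).
$$

Inverting the series gives

$$
\frac1\Gamma=\frac1g+\Pi_0-\bar\chi+gW,\qquad
W=\bar\chi^2+2J-2\overline{\chi^2}-2Y,
\tag{9}
$$

where $J=I-\Pi_0\bar\chi$ contains no Cooper logarithm.

The second-order self-energy $\Sigma(k,E)$ enters through $\mathrm{Re}\,(NZ^2)^{-1}=(4\pi^2/k)(1+\sigma)$, where

$$
\sigma=\Big(-\partial_E+\frac1{2k}\partial_k\Big)\mathrm{Re}\,\Sigma\,\Big|_{E=k^2}.
$$

Collecting terms,

$$
\Phi=\frac{\pi}{2ka}-\frac{2k_F}{k}+\ln\big[2(k+k_F)^2\big]-\frac{4\pi^2\bar\chi}{k}+\frac{2a}{\pi k}\,U(k,k_F)+O(a^2),
\tag{10}
$$

with $U=(4\pi^2)^2\,\mathrm{Re}\,W+(\pi/2a)^2\sigma$.

From here on we set $k_F=1$. We measure $\chi$ and $\Pi$ in units of $N_0$, and $J$, $Y$ and $W$ in units of $N_0^2$.

By Eq. (7), the value $c=U(1,1)$ is the coefficient in

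$$
\ln(\Delta/E_F)=\frac1\lambda+\frac73(\ln2-1)+c\lambda+\dots
$$

Beane, Farrell and Shotwell [5] obtained it in closed form, correcting Ref. [4]. Their result can be written as

$$
c=\frac{79}{180}+\frac{5\pi^2}{36}-\frac{44}{15}\ln2+\frac49\ln^22-\frac78\zeta(3)+2B=-0.15263\ldots,
\tag{11}
$$

$$
B=\int_0^1\frac{dv}{1+v^2}\,\ln v\,\ln\frac{1-v}{1+v}
=4\,\mathrm{Im\,Li}_3\!\Big(\frac{1+i}2\Big)+2\mathcal G\ln2-\frac{3\pi^3}{32}-\frac\pi8\ln^22 ,
$$

where $\mathcal G$ is Catalan's constant and $B=0.454596$.

We need the slope of $U$ rather than its value. Since $U$ is homogeneous of degree two in $(k,k_F)$,

$$
\partial_k(U/k)=c-U'.
\tag{12}
$$

A prime denotes $\partial/\partial k_F$ at fixed $k$ and $a$, evaluated at $k=k_F$. This derivative puts one internal line on the Fermi surface, $G'=2\pi\delta(\omega)\delta(p-1)$, and so removes one loop.

### B. Variables

We use

$$
x=\frac q2,\qquad y=-\frac{\omega}{2q},\qquad z=x+iy,\qquad L(z)=\ln\frac{z+1}{z-1}.
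$$

For $0<x<1$ one has $L(x+i0)=L_x-i\pi$, where $L_x=\ln\frac{1+x}{1-x}$. The measure is $\sum_Q=(8/\pi^3)\int_{x>0}x^3dx\,dy$. Elementary angular integrations give

$$
K=-\frac L{8x},\qquad K'=\frac{2\pi\delta(\omega)\,\theta(1-x)}{4x},\qquad
\chi'=\frac{\mathrm{Re}\,L}{2x},\qquad \Pi'=-\frac L{2x}.
\tag{13}
$$

At $\omega=0$, with $s=\sqrt{1-x^2}$,

$$
\chi=\frac12+\frac{1-x^2}{4x}L_x,\qquad \Pi=-1+\frac s2L_s .
\tag{14}
$$

The angular average is $\bar X=\int_0^12xX\,dx$. With $u=(1+2\ln2)/3$, we will use the following integrals over $0<x<1$:

$$
\int L_x=2\ln2,\qquad \int x^2L_x=u,\qquad \int xL_x^2=4\ln2,
$$

$$
\int \frac{L_x^2}x=\frac72\zeta(3),\qquad \int L_x\ln x=\frac{\pi^2}{12}-2\ln2 .
$$

### C. Particle-hole chains

Equations (13) and (14) give $\bar\chi=u$, $\bar\Pi=u-1$, and

$$
\bar\chi'=2\ln2,\qquad \big(\overline{\chi^2}\big)'=2\int_0^1\chi L_x\,dx=\frac74\zeta(3).
\tag{15}
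$$

Homogeneity then implies $\partial_k\bar\chi=\bar\chi-\bar\chi'=1-2u$.

### D. Vertex corrections

In the present variables $Y=(2\pi)^{-1}\int xL^2(\chi+\Pi)\,dx\,dy$. Write $L=\alpha+i\beta$. Differentiating the two bubbles gives

$$
\frac1{4\pi}\int L^2(\mathrm{Re}\,L-L)\,dx\,dy=\frac1{2\pi}\int\alpha\beta^2\,dx\,dy .
$$

Two auxiliary integrals determine this. First, we wrap the $y$ contour around the cut of $L$:

$$
\int(\alpha^3-3\alpha\beta^2)\,dx\,dy=2\int_0^1t\,\mathrm{Im}(L_t-i\pi)^3\,dt=\pi^3-24\pi\ln2 .
$$

Second, we change variables by $z=\coth(L/2)$:

$$
\int\alpha^3\,dx\,dy=\int_0^\infty\! d\alpha\int_{-\pi}^{\pi}\!\frac{\alpha^3\,d\beta}{(\cosh\alpha-\cos\beta)^2}
=2\pi\int_0^\infty\frac{\alpha^3\cosh\alpha}{\sinh^3\alpha}\,d\alpha=\frac{\pi^3}2 .
$$

The bubbles therefore contribute $4\ln2-\pi^2/12$ to $Y'$.

Differentiating the two factors of $K$ and taking the real part gives

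$$
-\int_0^1L_x(\chi+\Pi)\,dx=-\frac78\zeta(3)+2\ln2-\frac12\int_0^1sL_xL_s\,dx .
$$

In the last integral we put $x=\sin\vartheta$ and symmetrize under $\vartheta\to\pi/2-\vartheta$. The substitution $v=\tan(\vartheta/2)$ then shows that $\int_0^1 sL_xL_s\,dx=4B$. Altogether,

$$
Y'=6\ln2-\frac{\pi^2}{12}-\frac78\zeta(3)-2B .
\tag{16}
$$

### E. Retardation in the Cooper loop

We write $J=\sum_PG(P)G(-P)[\tilde\chi(P)-\bar\chi]$ and differentiate the Cooper lines first. One line is put on the Fermi surface, with energy $\epsilon=1-k^2$, and the other gives $-1/2\epsilon$. The result is

$$
-\frac2\epsilon\big[\tilde\chi(p=1,\epsilon)-\bar\chi\big].
$$

The real part of $\chi$ is even in the frequency, and $\tilde\chi$ is symmetric in $p$ and $k$. To first order the bracket is therefore $\frac12(1-k)\partial_k\bar\chi$. In the limit $k\to1$ this contribution is $-\frac12\partial_k\bar\chi=u-\frac12$.

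The derivative of $\tilde\chi-\bar\chi$ leaves an infrared-convergent integral. We evaluate its two parts separately with a cutoff $|\omega|>\omega_0$, for which $\Pi_0=\ln(4/\omega_0)-2$. Since $\langle|G|^2\rangle=-\mathrm{Im}\,K/\omega$,

$$
\sum_PG(P)G(-P)\tilde\chi'(P)=-\frac1{2\pi}\int_0^\infty dx\int_{y_0}^\infty\frac{dy}y\,\mathrm{Im}\,L^2,\qquad y_0=\frac{\omega_0}{4x}.
$$

Rotating the $y$ contour onto the real $z$ axis gives, for small $y_0$,

$$
\int_{y_0}^\infty\frac{dy}y\,\mathrm{Im}\,L^2=-\frac\pi2\,\mathrm{Re}\,L^2(x+i0)-2\pi\,\theta(1-x)\int_{x+y_0}^1\frac{L_t\,dt}{t-x}.
$$

The first term integrates to zero over $x$, because the $x$ contour can be turned onto the imaginary axis, where $L^2$ is real. The second term leads to

$$
\int_0^1L_t\ln\frac{4t^2}{\omega_0}\,dt=\Pi_0\bar\chi'+\frac{\pi^2}6 .
$$

The cutoff cancels against the term $-\Pi_0\bar\chi'$, and we obtain

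$$
J'=\frac{\pi^2}6+u-\frac12 .
\tag{17}
$$

### F. Self-energy

Opening each of the three lines of $\Sigma$ in turn gives

$$
\Sigma'(k,E)=2\lambda^2\big\langle2\chi(\mathbf k-\mathbf p,E-1)-\Pi(\mathbf k+\mathbf p,E-1)\big\rangle,
$$

where the average runs over $\mathbf p$ on the Fermi surface. Such an average has the form $(2k)^{-1}\int_{|k-1|}^{k+1}qX\,dq$. Its $k$ derivative at $k=1$ is $X(x=1)-\bar X$, which equals $\frac12-u$ for $\chi$ and $-u$ for $\Pi$.

The energy derivative of $\mathrm{Re}\,\chi$ vanishes. For $\Pi$ we use homogeneity in $q$, $k_F$ and the total energy $E+1$:

$$
4\,\partial_E\,\mathrm{Re}\,\Pi=\Pi-x\partial_x\Pi-\mathrm{Re}\,\Pi'=\frac{L_s}{2s}+\frac{L_x}{2x}.
$$

Its average gives $\partial_E\langle\mathrm{Re}\,\Pi\rangle=\ln2$. Therefore

$$
\sigma'=2\lambda^2\Big[\ln2+\tfrac12(1-u)\Big]=2u\lambda^2 .
\tag{18}
$$

Inserting Eqs. (15)–(18) into the definition of $U$, we find

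$$
U'=4u\ln2+2J'-\frac72\zeta(3)-2Y'+2u
=\frac13+\frac{\pi^2}2-8\ln2+\frac83\ln^22-\frac74\zeta(3)+4B .
\tag{19}
$$

Numerically, $U'=0.71895$.

## IV. Results

### A. Fermi sphere

Equations (10) and (12) give

$$
\partial_k\Phi=-\frac1\lambda+3+2\ln2+(c-U')\lambda+O(\lambda^2).
$$

We also need $\partial_k\ln N=1+O(\lambda^2)$ and Galitskii's velocity [18],

$$
v_*=2\Big[1-\frac2{15}(7\ln2-1)\lambda^2+O(\lambda^3)\Big].
$$

The correction to $v_*$ must be kept because it multiplies $1/\lambda$. The sum rule (8) then becomes

$$
\boxed{\;1-\frac{r_F}{k_F}=\frac{\Delta^2}{8E_F^2}\left[\frac1{|\lambda|}+\frac52+2\ln2+C|\lambda|+O(\lambda^2)\right]\;}
\tag{20}
$$

where $C=U'-c+\frac4{15}(7\ln2-1)$. Explicitly,

$$
C=-\frac{67}{180}+\frac{13\pi^2}{36}-\frac{16}5\ln2+\frac{20}9\ln^22-\frac78\zeta(3)+2B=1.8988 .
\tag{21}
$$

This is Eq. (1). Here $\Delta$ is the true excitation gap.

In mean-field theory the bracket is $1/|\lambda|+5/2$. Particle-hole fluctuations change the result in two opposite ways. They reduce $\Delta^2$ by the factor $(4e)^{-2/3}\approx0.20$, so a calculation without them overestimates the asymptotic contraction by a factor of about five. At a given gap, however, they increase the contraction, as Table I shows.

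**Table I.** The bracket in Eq. (20).

| $k_Fa$ | mean field | through order $\lambda^0$ | through order $\lambda$ |
|---|---|---|---|
| $-0.25$ | 8.78 | 10.17 | 10.47 |
| $-0.5$ | 5.64 | 7.03 | 7.63 |
| $-1$ | 4.07 | 5.46 | 6.67 |

The last row is only indicative. Corrections of relative order $\Delta/E_F$ are large for the gap at this coupling [5], and we have not computed them for $r_F$.

### B. Dispersion relation

To first order in $\gamma$, Eq. (4) reads $E^2=\Delta^2+(\xi+\gamma\Delta^2)^2$. Near the minimum we therefore have

$$
E(k)^2=\Delta^2+\Big[v_*(k-r_F)+\tfrac12b\,(k-r_F)^2\Big]^2,
\tag{22}
$$

where $b=d^2\xi_k/dk^2$ at $k_F$. This fixes the leading asymmetry about the minimum. Collisions add only a symmetric correction of relative order $\Delta/E_F$.

The on-shell self-energy is homogeneous of degree four. Its total derivatives along the mass shell thus satisfy $\Sigma_{kk}=3\Sigma_k-\Sigma_k'$. With $\Sigma_k=v_*-2$ and, from Sect. III F, $\Sigma_k'=2\lambda^2(1-u-2\ln2)$, we get

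$$
b=2-\frac4{15}(2+\ln2)\lambda^2 .
$$

This agrees with the expansion of Galitskii's second-order quasiparticle energy [18] and checks Sect. III F.

In the truncation of Ref. [2], $r_F$ is also the momentum $r_0$ at which the static normal propagator changes sign. The two radii differ once the gap function depends on momentum. At lowest order the gap function is

$$
\Delta\,\big[1+\lambda\big(\tilde\chi(p,0)-\bar\chi\big)\big],
$$

whose logarithmic slope in $\xi$ is $\lambda(1-2u)/4$. The frequency dependence of the normal self-energy enters only at order $\lambda^2$. It follows that

$$
r_F-r_0=\frac{\Delta^2}8(2u-1)\lambda .
$$

So $r_0$ obeys Eq. (20) with $C$ replaced by $C-(4\ln2-1)/3=1.3079$.

### C. Checks

The first two terms of Eq. (20) can be derived without the sum rule, directly in the superfluid state at fixed $\mu$. Let $k_N$ be the Fermi momentum of the normal state at that $\mu$.

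The condensation energy $-N_0\Delta^2/2$ adds a density $\delta n=\partial_\mu(N_0\Delta^2/2)$. Using $N_0\Delta^2\propto k_N^5e^{2/\lambda}$ and $d\mu/dk_N=2(1+\lambda)$, we find

$$
k_F-k_N=\frac{\delta n}{4N_0}=\frac{\Delta^2}8\Big(-\frac1\lambda+\frac72+O(\lambda)\Big).
$$

At order $\lambda^0$, pairing changes the normal self-energy in two ways.

- The Hartree term changes by $g\,\delta n/2=-\Delta^2/4$.
- The second-order diagram with two anomalous lines contributes as well. Each of these lines integrates to $\Delta/|g|$ and is concentrated on the Fermi surface. The diagram equals $\Delta^2\bar\chi'/4=(\ln2/2)\Delta^2$.

Dividing their sum by $-v_*=-2$ gives $r_F-k_N=(\Delta^2/8)(1-2\ln2)$. Hence

$$
k_F-r_F=\frac{\Delta^2}8\Big(-\frac1\lambda+\frac52+2\ln2\Big),
$$

in agreement with Eq. (20).

A second check uses the two-channel model of Ref. [2] at finite Feshbach coupling $h$. At tree level $1/\Gamma$ contains the term $2k^2/h^2$, which adds $2/(h^2N_*)$ to $R$. The sum rule then removes a density $2\Delta^2/h^2$ from the Fermi sphere. This is exactly the density of atoms bound in the closed-channel condensate, whose molecular density is $\Delta^2/h^2$.

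## V. Conclusions

For a weakly paired Fermi liquid, Luttinger's theorem is replaced by the sum rule (3). The volume missing from the sphere of minimal gap is determined by $\Delta$ and by on-shell properties of the normal quasiparticles, to all orders in the interaction.

For the contact gas we have evaluated the sum rule through third order in the amplitude. The effective Fermi radius is thereby known to three terms in closed form. Equation (20) provides a test for flow-equation, diagrammatic and Monte Carlo calculations. Its second term is sensitive to particle-hole fluctuations. Its third term is sensitive to vertex corrections, retardation and the momentum dependence of the self-energy.

The derivation does not extend to $\Delta\sim E_F$. The value of $r_F$ at unitarity, and the coupling at which the Fermi sphere disappears, still require non-perturbative methods.
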